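\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\diver}{div}

\title{Tidal locking and tidal instability in nonlinear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ self-gravitating Kelvin--Voigt bodies at large strains, with a strain-gradient regularization and frame-indifferent viscous stresses of power-law type. We construct global solutions and prove that every motion in which the bodies remain bounded and separated approaches synchronous rigid rotation. For linear viscosity, analytic energies and nonzero angular momentum, a single limit is selected. Bound binaries with large angular momentum always lock. For $N\ge3$, an open set of data leads to unbounded motion or to close encounters, and for analytic energies no compact set of separated states is stable. The basic tool is a rigidity estimate that is uniform on sublevels of the energy.
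\end{abstract}

\maketitle

\section{Introduction}

Celestial bodies deform under their mutual attraction, and internal friction turns part of the deformation energy into heat. The angular momentum, in contrast, is conserved. Since the work of {\sc Darwin} \cite{Darwin}, this mechanism has been expected to leave only three outcomes: the bodies separate, they collide, or they become \emph{tidally locked} and rotate together like one rigid body. We prove this statement for a three-dimensional continuum model and show that three bodies behave very differently from two. The model is the balance of momentum
\begin{equation}\label{eq:pde}
\varrho\,\partial_t^2y-\diver\big(\partial W(\nabla y)+2\nabla y\,\partial V(\partial_tC(y))+\kappa\nabla\Delta^2y\big)=\varrho\,g(y)\quad\text{in }(0,\infty)\times\Omega
\end{equation}
with natural boundary conditions. Here $\Omega\subset\R^3$ is the union of $N$ reference configurations, $y$ is the deformation, and $C(y)=(\nabla y)^T\nabla y$ is the Cauchy--Green tensor. The densities $W$ and $V$ describe elasticity and viscosity, $\kappa>0$ is a regularizing modulus, and $g$ consists of the Newtonian attraction and a repulsion within each body that prevents self-contact. It is essential that $V$ depends only on $\partial_tC$, as frame indifference requires \cite{Antman}. Otherwise rigid rotations would be damped.

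Let us review what is known about the final states. The classical analyses \cite{Counselman,Darwin,Hut} compare the energies of two spinning bodies at fixed angular momentum. Rigorous dynamical results exist for reduced descriptions of the deformation, see e.g.\ \cite{BambusiHaus,RagazzoRuiz}. The work closest to ours is by {\sc Haus and Bambusi} \cite{HausBambusi}, who obtain the three outcomes for one elastic satellite and a point-like planet. Their theorem is conditional: the existence of the evolution and the precompactness of the orbit are hypotheses, and a nondegeneracy assumption is used. For $N\ge3$, {\sc Moeckel} \cite{Moeckel} proved that relative equilibria of disjoint rigid bodies never minimize the energy at fixed angular momentum, see also {\sc Scheeres} \cite{Scheeres}. This suggests a tidal instability, but no dissipative evolution is involved. We are not aware of an unconditional result for the continuum problem with $N\geq2$. The related problem of a single rigid body with a liquid-filled cavity was solved in \cite{DGMZ}.

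Frame-indifferent viscoelasticity at large strains is usually treated for materials of higher grade, see \cite{KruzikRoubicek,MielkeRoubicek}, and \cite{BKS} for inertia with linear viscosity. Recently, {\sc Machill} \cite{Machill} covered nonlinear viscous laws in the quasistatic case, and described the long-time behavior for small data. His key observation is that the rigidity estimate of {\sc Ciarlet and Mardare} \cite{CiarletMardare}, which extends \cite{FJM}, holds uniformly on sublevels of the energy. Hence a dissipation which only sees $C(y)$ controls the whole deformation gradient. For a further application, see \cite{BFHKM}.

This observation is our starting point. For freely moving bodies, it takes the form
\begin{equation}\label{eq:intro}
\|y-y'\|_{W^{1,q}}\le C\big(\|C(y)-C(y')\|_{L^q}+\|y-y'\|_{L^2}\big).
\end{equation}
We use \eqref{eq:intro} and its infinitesimal version three times. First, they yield global solutions (Theorem~\ref{thm:ex}). Second, they give the precompactness of orbits that is assumed in \cite{HausBambusi}. The third use concerns the main difficulty: the orbital motion is not damped directly, and the last term in \eqref{eq:intro} is not controlled by the dissipation. We show that gravity transmits the rigidity from the single bodies to the whole system. Along the dynamics, and up to a common rotation, the lower-order term can be dropped (Lemma~\ref{lem:obs}). Together with a gradient inequality, this gives convergence to one locked state without any nondegeneracy assumption (Theorem~\ref{thm:lock}). Theorems~\ref{thm:two} and~\ref{thm:three} then describe the cases $N=2$ and $N\ge3$.

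The results have the following limits. They rely on the regularizing terms, whose coefficients can be arbitrarily small. We do not model contact between different bodies, and we call bodies separated if their circumscribed balls about the centers of mass are disjoint. For $N\ge3$, we do not decide between escape and close encounter, and we do not prove that one of them occurs for generic data.

Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:tools} two general tools. Existence is proved in Section~\ref{sec:prop}, tidal locking in Section~\ref{sec:long}, and the statements on two and more bodies in Section~\ref{sec:stab}.

\subsection*{Notation}
For $a\in\R^3$, we write $[a]$ for the matrix of $b\mapsto a\times b$. We abbreviate $C^1=C^1(\overline\Omega;\R^3)$, and similarly for Lebesgue and Sobolev spaces. The letters $c,C$ without index or argument denote positive constants that may change from line to line, and $q'=q/(q-1)$.

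\section{The model and main results}\label{sec:model}

\subsection{The variational setting}
Let $\Omega_1,\dots,\Omega_N\subset\R^3$ be bounded connected Lipschitz domains with disjoint closures and union $\Omega$. The mass density $\varrho\in L^\infty(\Omega)$ is bounded away from zero. We set $\mathrm dm=\varrho\di x$ and $m_i=m(\Omega_i)$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\Omega,m;\R^3)$. The gravitational constant is $1$. Deformations belong to $X:=H^3(\Omega;\R^3)$, which embeds into $C^{1,1/2}$.

\subsection*{Potential energy}
The stored energy density $W$ may differ from body to body. It equals $+\infty$ outside $GL^+(3)$ and satisfies
\begin{enumerate}[label=(W.\arabic*)]
\item $W\in C^2(GL^+(3);[0,\infty))$,
\item $W(RF)=W(F)$ for all $R\in SO(3)$,
\item\label{W3} $W(F)\ge c(|F|^2+(\det F)^{-6})-C$.
\end{enumerate}
Given $\kappa,\kappa'>0$, the internal energy of the $i$-th body is
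\[
\phi_i(y)=\int_{\Omega_i}W(\nabla y)+\frac\kappa2|\nabla^3y|^2\di x+\int_{\Omega_i}\!\int_{\Omega_i}\frac{\kappa'|x-x'|^6}{|y(x)-y(x')|^6}-\frac{\varrho(x)\varrho(x')}{2|y(x)-y(x')|}\di x\di x' .
\]
The term with $\kappa'$ is a self-repulsion in the spirit of \cite{KroemerReiter}. If it is infinite, we set $\phi_i(y)=\infty$. The total potential energy is
\[
\Phi=\sum_i\phi_i+\sum_{i<j}U_{ij},\qquad U_{ij}(y)=-\int_{\Omega_i}\int_{\Omega_j}\frac{\mathrm dm(x')\di m(x)}{|y(x)-y(x')|}.
\]

\subsection*{State space}
We work in the frame of the center of mass. The state space
\[
\ZZ:=\Big\{z=(y,v)\in X\times L^2:\ \Phi(y)<\infty,\ \int_\Omega y\di m=\int_\Omega v\di m=0\Big\}
\]
carries the norm of $X\times L^2$. Energy, angular momentum and inertia tensor are
\[
E(z)=\tfrac12\|v\|^2+\Phi(y),\qquad L(z)=\int_\Omega y\times v\di m,\qquad \II(y)a=\int_\Omega y\times(a\times y)\di m .
\]
With the centers $c_i=m_i^{-1}\int_{\Omega_i}y\di m$ and the radii $r_i=\sup_{\Omega_i}|y-c_i|$, let
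\[
\size(y)=\max_{i,j}|c_i-c_j|,\qquad \gap(y)=\min_{i<j}\big(|c_i-c_j|-r_i-r_j\big),
\]
where $\gap=\infty$ if $N=1$. A deformation of finite energy, or a state, is \emph{separated} if $\gap(y)>0$.

\subsection*{Dissipation mechanism}
We fix $q\in(6/5,\infty)$. The density $V$, which may again depend on the body, satisfies
\begin{enumerate}[label=(V.\arabic*)]
\item $V\in C^1(\R^{3\times3}_{\rm sym})$ is convex and $c|A|^q\le V(A)\le C|A|^q$.
\end{enumerate}
Then $\partial V(A):A\ge c|A|^q$ and $|\partial V(A)|\le C|A|^{q-1}$. Linear viscosity has $q=2$, and the cubic creep law for ice has $q=4/3$. We write $\dot C=2\sym((\nabla y)^T\nabla v)$ for the strain rate and $S=2\nabla y\,\partial V(\dot C)$ for the viscous stress.

\subsection{Equations of motion}

\begin{definition}[Solutions]
A solution of \eqref{eq:pde} is a curve $z=(y,v)\in C([0,\infty);\ZZ)$ with $\sup_t\Phi(y(t))<\infty$ and $v=\partial_ty\in L^q_{\rm loc}([0,\infty);W^{1,q})$ such that
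\begin{equation}\label{eq:weak}
\frac{\rm d}{{\rm d}t}(v,\xi)+D\Phi(y)[\xi]+\int_\Omega S:\nabla\xi\di x=0\qquad\text{for all }\xi\in X
\end{equation}
in the sense of distributions in time. It is \emph{confined} if
\[
\limsup_{t\to\infty}\size(y(t))<\infty\qquad\text{and}\qquad\liminf_{t\to\infty}\gap(y(t))>0 .
\]
\end{definition}

A state $(y,\omega\times y)\in\ZZ$ with $\omega\in\R^3$ is a \emph{relative equilibrium} if $t\mapsto e^{t[\omega]}y$ is a solution, that is, if
\begin{equation}\label{eq:re}
D\Phi(y)[\xi]=(\omega\times y,\omega\times\xi)\qquad\text{for all }\xi\in X.
\end{equation}
These are the locked states. The centers move on circles about a common axis, all spins equal the orbital angular velocity, and the shapes are constant.

A nonempty compact set $\KK\subset\ZZ$ is \emph{stable} if for every neighborhood of $\KK$, all solutions starting sufficiently close to $\KK$ remain in that neighborhood.

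\subsection{Main results}

\begin{theorem}[Existence]\label{thm:ex}
For every $z_0\in\ZZ$ there is a solution with $z(0)=z_0$. Every solution conserves $L$ and satisfies
\begin{equation}\label{eq:balance}
E(z(t))+\int_s^t\!\!\int_\Omega\partial V(\dot C):\dot C\di x\di t'=E(z(s))\qquad\text{for all }0\le s\le t.
\end{equation}
\end{theorem}

We do not claim uniqueness. The following results hold for all solutions.

\begin{theorem}[Tidal locking]\label{thm:lock}
Let $N\ge1$ and let $z$ be a confined solution.
\begin{itemize}
\item[(i)] The orbit of $z$ is precompact in $\ZZ$. Each of its limit points as $t\to\infty$ is a separated relative equilibrium.
\item[(ii)] Let $q=2$, let $W$ be real analytic on $GL^+(3)$, and let $L\neq0$. Then there are a relative equilibrium $z_\infty=(y_\infty,v_\infty)$, rotations $Q(t)$ about $L$, and $\gamma>0$ such that $Q(t)^Tz(t)\to z_\infty$ in $\ZZ$ and
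\[
E(z(t))-E(z_\infty)+\|Q(t)^Ty(t)-y_\infty\|\le Ct^{-\gamma}\qquad\text{for }t\ge1.
\]
\end{itemize}
\end{theorem}

For $N=1$ every solution is confined. For $N\ge2$, confinement forces $L\ne0$, see \eqref{eq:virial} below. To state the remaining results, let $E_*:=\sum_i\min\phi_i$ be the energy of relaxed bodies at rest and infinitely far apart.

\begin{theorem}[Two bodies]\label{thm:two}
Let $N=2$. There is $\ell_0>0$ with the following properties.
\begin{itemize}
\item[(i)] The open set $\{E<E_*,\ |L|>\ell_0\}\subset\ZZ$ is nonempty. Every solution starting in it satisfies $\gap(y(t))\ge1$ for all $t\geq0$ and is confined. Thus it locks.
\item[(ii)] For $\ell>\ell_0$, the minimizers of $E$ on $\{|L|=\ell\}$ form a stable compact set of separated relative equilibria.
\end{itemize}
\end{theorem}

\begin{theorem}[Three or more bodies]\label{thm:three}
Let $N\ge3$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $\ell_\delta>0$ such that no solution starting in the open set $\{E<E_*-\delta,\ |L|>\ell_\delta\}$ is confined. For small $\delta$, this set contains separated states.
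\item[(ii)] If $W$ is real analytic on $GL^+(3)$, then no compact set of separated states is stable.
\end{itemize}
\end{theorem}

Part (i) applies to a bound pair of relaxed bodies with a relaxed companion on a sufficiently wide circular orbit. In such a system, either the distances are unbounded or two bodies come arbitrarily close in the sense of $\gap$.

\section{A gradient inequality and a continuation principle}\label{sec:tools}

We use the {\L}ojasiewicz--Simon inequality in the following form, see \cite{Chill} or \cite[Theorem~1]{FeehanMaridakis}.

\begin{theorem}\label{thm:LS}
Let $\mathcal F$ be real analytic on an open subset of a Hilbert space $X$. Let $y_*$ be a critical point at which $D^2\mathcal F(y_*)\colon X\to X^*$ is a Fredholm operator of index zero. Then there is $\theta\in(0,\frac12)$ such that
\[
|\mathcal F(y)-\mathcal F(y_*)|^{1-\theta}\le C\|D\mathcal F(y)\|_{X^*}\qquad\text{for all $y$ near $y_*$.}
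\]
In particular, all critical points near $y_*$ have the value $\mathcal F(y_*)$.
\end{theorem}

The second tool separates inertial forces from the attractions of the individual bodies.

\begin{lemma}\label{lem:harm}
Let $B_1,\dots,B_k\subset\R^3$ be disjoint closed balls. Let $w_j\colon\R^3\setminus B_j\to\R^3$ be harmonic and vanish at infinity, and let $A$ be affine. If $A=\sum_jw_j$ on a nonempty open subset of $\R^3\setminus\bigcup_jB_j$, then $A=0$ and $w_j=0$ for all $j$.
\end{lemma}

\begin{proof}
The complement of the balls is connected, so by analyticity the identity holds on all of it. The behavior at infinity gives $A=0$. Now $-\sum_{l\ne j}w_l$ extends $w_j$ harmonically across $B_j$, and Liouville's theorem yields $w_j=0$.
\end{proof}

\section{Properties of the model}\label{sec:prop}

For $K\ge1$, let $\OO_K$ be the set of all $y\in X$ with
\[
\|\nabla y\|_{H^2}\le K,\qquad\det\nabla y\ge K^{-1},\qquad|y(x)-y(x')|\ge K^{-1}|x-x'|\quad\text{for }x,x'\in\Omega_i,\ 1\le i\le N.
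\]
The sets $\OO_K$ are weakly closed, and their union is open in $X$.

\begin{lemma}[Bounds on sublevels]\label{lem:bounds}
The functionals $\phi_i$ and $\Phi$ are bounded from below. For every $M$ there is $K$ with $\{\Phi\le M\}\subset\OO_K$.
\end{lemma}

\begin{proof}
By Young's inequality,
\[
\frac1{|y(x)-y(x')|}\le\eps\frac{|x-x'|^6}{|y(x)-y(x')|^6}+C_\eps|x-x'|^{-6/5},
\]
and the last term is integrable. Since the Newtonian kernel is positive definite, $|U_{ij}|$ is at most the sum of the moduli of the two self-gravitational energies. Thus all gravitational terms are absorbed by half of the repulsion, up to a constant. This gives the lower bounds. On $\{\Phi\le M\}$, it also bounds the repulsion and, by \ref{W3}, the quantities $\|\nabla y\|_{H^2}$ and $\int(\det\nabla y)^{-6}$.

We now argue as in \cite{HealeyKroemer}. The function $\det\nabla y$ is bounded in $C^{1/2}$. If it takes the value $\delta$, then
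\[
\int_\Omega(\det\nabla y)^{-6}\di x\ge c\int_0^{s_0}s^2(\delta+s^{1/2})^{-6}\di s
\]
with $s_0$ depending only on $\Omega$. The right-hand side diverges as $\delta\to0$, so $\det\nabla y\ge c$. Next, $y(x')-y(x)=\nabla y(x)(x'-x)+O(|x-x'|^{3/2})$ gives the lower Lipschitz bound for $|x-x'|\le s_1$, where $s_1=s_1(M)>0$. If $|x-x'|>s_1$ and $|y(x)-y(x')|=\delta$, the repulsion is at least $c\int_0^{s_1/4}s^5(\delta+s)^{-6}\di s$. This again bounds $\delta$ from below.
\end{proof}

We split off the leading term by setting $\Psi(y):=\Phi(y)-\frac\kappa2\|\nabla^3y\|_{L^2}^2$. For a unit vector $e$ and $\ell\ge0$, the \emph{amended potential} is
\[
\Phi_\ell(y):=\Phi(y)+\frac{\ell^2}{2J(y)},\qquad J(y):=\|e\times y\|^2=e\cdot\II(y)e .
\]

\begin{lemma}[Regularity of the energy]\label{lem:reg}
\leavevmode
\begin{itemize}
\item[(i)] $\Psi$ is continuously differentiable. On $\OO_K$, the map $y\mapsto D\Psi(y)\in(W^{1,1})^*$ is bounded and uniformly continuous for the $C^1$-norm.
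\item[(ii)] At separated $y$, the second derivative $D^2\Psi(y)$ is a bounded bilinear form on $W^{1,1}\times C^1$. It depends continuously on $y$ for the $C^1$-norm.
\item[(iii)] If $W$ is real analytic, then $\Phi_\ell$ is real analytic on the set of separated deformations, and $D^2\Phi_\ell(y)$ is Fredholm of index zero.
\end{itemize}
\end{lemma}

\begin{proof}
The assertions are clear for the term with $W$, since $\nabla y$ ranges in a compact subset of $GL^+(3)$. The double integrals in $\phi_i$ have the form $\iint k\,f(\delta y)$, where
\[
\delta y(x,x')=\frac{y(x)-y(x')}{|x-x'|},\qquad|k(x,x')|\le\frac C{|x-x'|},
\]
and $f$ is analytic on $\R^3\setminus\{0\}$. The linear map $\delta\colon C^1\to L^\infty$ is bounded, and for $y\in\OO_K$ the values of $\delta y$ lie in a compact subset of $\R^3\setminus\{0\}$. Moreover, $\iint|k||\delta\xi|\le C\|\xi\|_{L^1}$. This gives all claims for these terms.

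At separated $y$, the kernel of $U_{ij}$ is evaluated away from its singularity. For (i) without separation, note that for $y\in\OO_K$ a ball of radius $s$ contains mass at most $Cs^3$. Smoothing the kernel at scale $s$ therefore changes $U_{ij}$ by $O(s^2)$ and the force by $O(s)$ in $L^\infty$, uniformly on $\OO_K$. So (i) follows from the case of a smooth kernel.

Finally, all terms of $\Phi_\ell$ except the leading one are analytic on an open subset of $C^1$, and $X\subset C^1$ is compact. Hence $D^2\Phi_\ell(y)$ is a compact perturbation of an isomorphism.
\end{proof}

By Lemma~\ref{lem:bounds} and Lemma~\ref{lem:reg}(i), $\Phi$ and $E$ are weakly lower semicontinuous. Moreover,
\begin{equation}\label{eq:strong}
z_n\rightharpoonup z\ \text{ and }\ E(z_n)\to E(z)<\infty\qquad\text{imply}\qquad z_n\to z\ \text{ in }X\times L^2 .
\end{equation}

The next lemma is the version of the uniform rigidity estimate of \cite{CiarletMardare,Machill} for free bodies.

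\begin{lemma}[Rigidity estimate]\label{lem:rig}
For $y,y'\in\OO_K$ and $u\in W^{1,q}$ we have, with $C$ depending only on $K$, $q$, $\varrho$ and $\Omega$,
\begin{align}
\|u\|_{W^{1,q}}&\le C\big(\|\sym((\nabla y)^T\nabla u)\|_{L^q}+\|u\|\big),\label{eq:korn}\\
\|y-y'\|_{W^{1,q}}&\le C\big(\|C(y)-C(y')\|_{L^q}+\|y-y'\|\big).\label{eq:rig}
\end{align}
If $C(y)=C(y')$, then $y$ and $y'$ differ on each $\Omega_i$ by a rigid motion. If $\sym((\nabla y)^T\nabla u)=0$, then $u=b_i+\alpha_i\times y$ on $\Omega_i$ with $b_i,\alpha_i\in\R^3$.
\end{lemma}

\begin{proof}
For a constant invertible matrix $F$ we have $\sym(F^T\nabla u)=\sym\nabla(F^Tu)$, so Korn's second inequality applies. The fields $\nabla y$, $y\in\OO_K$, are uniformly H\"older continuous and uniformly invertible. Freezing them on a partition of unity whose mesh depends only on $K$ gives \eqref{eq:korn} with $\|u\|_{L^q}$ as the last term. Ehrling's lemma replaces this term by $\|u\|$.

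For $u=y-y'$ we have
\begin{equation}\label{eq:expand}
C(y)-C(y')=2\sym((\nabla y)^T\nabla u)-(\nabla u)^T\nabla u,\qquad\|u\|_{C^1}\le C(\|u\|^{1/6}+\|u\|),
\end{equation}
where the inequality follows by interpolation with $\|\nabla^3u\|_{L^2}\le2K$. If $\|u\|$ is below a threshold depending on $K$, the quadratic term can be absorbed in \eqref{eq:korn}. Otherwise \eqref{eq:rig} follows from $\|u\|_{C^1}\le C\|u\|$. For the last two statements, apply the classical rigidity theorems to $y'\circ y^{-1}$ and $u\circ y^{-1}$ on the connected open set $y(\Omega_i)$.
\end{proof}

\begin{lemma}[Energy balance]\label{lem:energy}
Let $y\in L^\infty_{\rm loc}([0,\infty);X)$ take values in $\OO_K$, and let $v=\partial_ty\in L^\infty_{\rm loc}(L^2)\cap L^q_{\rm loc}(W^{1,q})$. Suppose that \eqref{eq:weak} holds with some $S^*\in L^{q'}_{\rm loc}(L^{q'})$ in place of $S$. Then $z=(y,v)$ is continuous in $X\times L^2$, and
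\[
E(z(t))+\int_s^t\!\!\int_\Omega S^*:\nabla v\di x\di t'=E(z(s))\qquad\text{for all }0\le s\le t.
\]
If $S^*(\nabla y)^T$ is symmetric, then $L(z(t))$ is constant.
\end{lemma}

\begin{proof}
We use the argument of \cite{Strauss}. The functional $h(t)[\xi]:=-D\Psi(y)[\xi]-\int S^*:\nabla\xi$ belongs to $L^{q'}_{\rm loc}((W^{1,q})^*)$. Denote by the index $\eps$ a mollification in time that uses only future values. Then $v_\eps$ is an admissible test function in the mollified equation, and
\[
\frac{\rm d}{{\rm d}t}\Big(\frac12\|v_\eps\|^2+\frac\kappa2\|\nabla^3y_\eps\|^2_{L^2}\Big)=h_\eps[v_\eps].
\]
The same identity holds for the difference of two mollifications. Hence $(z_\eps)$ is a Cauchy sequence in $C([0,T];X\times L^2)$ for each $T$, and we can pass to the limit. By Lemma~\ref{lem:reg}(i), $D\Psi(y)[v]=\frac{\rm d}{{\rm d}t}\Psi(y)$, which proves the balance. Testing with $a\times y_\eps$ gives in the limit
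\[
\frac{\rm d}{{\rm d}t}\,a\cdot L=-D\Phi(y)[a\times y]-\int_\Omega S^*:[a]\nabla y\di x.
\]
Both terms vanish, by rotational invariance and by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The second assertion follows from Lemma~\ref{lem:energy}. For existence we add inertia to the frame-indifferent scheme of \cite{Machill}, compare \cite{CesikSchwarzacher}.

\emph{Step 1 (Discrete solutions).} Let $\tau=2^{-j}$ and $(y^0,v^0)=z_0$. By the direct method, we choose $y^k$ as a minimizer in $X$ of
\[
y\mapsto\frac12\Big\|\frac{y-y^{k-1}}\tau-v^{k-1}\Big\|^2+\Phi(y)+\tau\int_\Omega V\Big(\frac{C(y)-C(y^{k-1})}\tau\Big)\di x .
\]
We set $v^k=(y^k-y^{k-1})/\tau$, $\dot C^k=(C(y^k)-C(y^{k-1}))/\tau$ and $E^k=E(y^k,v^k)$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\tau^{-1}(v^k-v^{k-1},\xi)+D\Phi(y^k)[\xi]+\int_\Omega2\nabla y^k\,\partial V(\dot C^k):\nabla\xi\di x=0\qquad\text{for all }\xi\in X.
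\end{equation}

\emph{Step 2 (A priori bounds).} Suppose that $E^{k-1}\le M:=E^0+1$. Comparison with $y=y^{k-1}$ gives $\frac12\|v^k-v^{k-1}\|^2+\Phi(y^k)\le M$. Hence $y^k\in\OO_K$ and $\|v^k\|\le C$. By \eqref{eq:rig} and \eqref{eq:expand},
\begin{equation}\label{eq:vk}
\|v^k\|_{W^{1,q}}\le C(1+\|\dot C^k\|_{L^q}),\qquad\|y^k-y^{k-1}\|_{C^1}\le C\tau^{1/6}.
\end{equation}
We test \eqref{eq:EL} with $\tau v^k$. We use the convexity of the leading term of $\Phi$, Lemma~\ref{lem:reg}(i), the identity $2\sym((\nabla y^k)^T\nabla v^k)=\dot C^k+\tau(\nabla v^k)^T\nabla v^k$, and \eqref{eq:vk}. This gives
\begin{equation}\label{eq:discrete}
E^k-E^{k-1}+\tfrac12\|v^k-v^{k-1}\|^2+\tau\int_\Omega\partial V(\dot C^k):\dot C^k\di x\le o(1)\,\tau\big(1+\|\dot C^k\|^q_{L^q}\big),
\end{equation}
where $o(1)\to0$ as $\tau\to0$, at a rate depending only on $M$. The last term is absorbed on the left. For fixed $T\in\mathbb N$ and small $\tau$, induction yields $E^k\le M$ for all $k\tau\le T$. It also bounds $\sum_k\|v^k-v^{k-1}\|^2$ and $\sum_k\tau\|v^k\|_{W^{1,q}}^q$.

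\emph{Step 3 (Passage to the limit).} Along a diagonal subsequence, the interpolants of $y^k$ converge to some $y$, locally uniformly in time in $C^1$ and weakly in $X$ at each time. The affine interpolants of $v^k$ are equicontinuous in $X^*$ by \eqref{eq:EL}. They converge weakly in $L^2$ at each time, and by Step~2 the limit is $v=\partial_ty$. For the piecewise constant interpolants, $\dot C_\tau\rightharpoonup\dot C$ in $L^q$ and $\partial V(\dot C_\tau)\rightharpoonup\Sigma$ in $L^{q'}$.

Therefore \eqref{eq:weak} holds with $S^*=2\nabla y\,\Sigma$, and $z(0)=z_0$. By \eqref{eq:discrete}, lower semicontinuity and Lemma~\ref{lem:energy},
\[
\limsup_{\tau\to0}\int_0^T\!\!\int_\Omega\partial V(\dot C_\tau):\dot C_\tau\le E(z_0)-E(z(T))=\int_0^T\!\!\int_\Omega\Sigma:\dot C .
\]
Minty's argument gives $\Sigma=\partial V(\dot C)$. Testing with constants shows that $z(t)\in\ZZ$.
\end{proof}

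\section{Long-time behavior}\label{sec:long}

We begin with two elementary facts. First, consider a relative equilibrium, and write $L=\ell e$ with $|e|=1$. Along the rotation we have $L(t)=e^{t[\omega]}L$, so conservation of $L$ gives $\omega\times L=0$. As $L=\II(y)\omega$ and $\II(y)$ is positive definite, \eqref{eq:re} yields
\begin{equation}\label{eq:crit}
\omega=\frac{\ell}{J(y)}\,e,\qquad D\Phi_\ell(y)=0,\qquad E=\Phi_\ell(y).
\end{equation}

Second, let $F_{ij}$ be the total force that body $j$ exerts on body $i$, and $F_i=\sum_{j\neq i}F_{ij}$. Testing \eqref{eq:weak} with constants on $\Omega_i$ gives $m_i\ddot c_i=F_i$. Let $y$ be separated and $r_{ij}:=c_j-c_i$. For $x\in\Omega_i$ and $x'\in\Omega_j$ we have $r_{ij}\cdot(y(x')-y(x))\ge0$ and $|y(x')-y(x)|\le2|r_{ij}|$. Integration gives
\begin{equation}\label{eq:virial}
r_{ij}\cdot F_{ij}\ge\frac{m_im_j}{8|r_{ij}|},\qquad\text{hence}\qquad\sum_ic_i\cdot F_i=-\sum_{i<j}r_{ij}\cdot F_{ij}<0\quad\text{if }N\ge2.
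\end{equation}
In particular, a separated relative equilibrium with $N\ge2$ has $\omega\ne0$, and its centers do not all lie on the axis.

\subsection{Motions without dissipation}
The idea that the tidal field must be constant in the frame of a body which does not dissipate is due to \cite{HausBambusi}. Lemma~\ref{lem:harm} allows us to use it for any number of extended bodies.

\begin{lemma}\label{lem:rigidmotion}
Let $z$ be a solution that is separated at all times and satisfies $\dot C=0$. Then $y(t)=e^{t[\omega]}y(0)$ for some $\omega\in\R^3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rig}, $y(t)=c_i(t)+R_i(t)\zeta_i$ on $\Omega_i$, where $\zeta_i=y(0)-c_i(0)$ and $R_i(0)$ is the identity. Testing \eqref{eq:weak} with affine functions of $\zeta_i$ shows that $c_i$ and $R_i$ are of class $C^2$. Let
\[
u_{ij}(t,p):=\int_{\Omega_j}\frac{\mathrm dm(x')}{|p-R_i^T(y(t,x')-c_i)|}
\]
be the potential of body $j$ in the frame of body $i$, and set
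\[
h_i(t,p):=R_i^T\ddot c_i+R_i^T\ddot R_i\,p-\sum_{j\ne i}\nabla u_{ij}(t,p).
\]
For $\xi\in X$ vanishing outside $\Omega_i$, frame indifference gives
\begin{equation}\label{eq:pullback}
(\partial_t^2y,R_i\xi)+D\Phi(y)[R_i\xi]=\big(h_i(t,\zeta_i),\xi\big)+D\phi_i(\zeta_i)[\xi].
\end{equation}
The left-hand side vanishes. Hence $h_i(t,\cdot)$ is independent of $t$ on the open set $\zeta_i(\Omega_i)$.

For $t$ near a given $t_0$, the bodies seen from body $i$ lie in fixed disjoint closed balls. We apply Lemma~\ref{lem:harm} to $h_i(t,\cdot)-h_i(t_0,\cdot)$. It shows that $R_i^T\ddot R_i$ is locally constant in $t$, and that so is each $\nabla u_{ij}$ far from the bodies. The dipole term in the expansion of $u_{ij}$ at infinity is determined by $R_i^Tr_{ij}$. Thus $R_i^T\ddot R_i$ and $R_i^Tr_{ij}$ are constant.

Write $R_i^T\dot R_i=[\omega_i]$. The symmetric part of $R_i^T\ddot R_i$ is $[\omega_i]^2$, which determines $\omega_i$ up to its sign. By continuity $\omega_i$ is constant, and
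\[
r_{ij}(t)=e^{t[\omega_i]}r_{ij}(0)=e^{t[\omega_j]}r_{ij}(0).
\]
Differentiating once and twice, we see that $\omega_i-\omega_j$ is parallel to both of the orthogonal vectors $r_{ij}$ and $\dot r_{ij}$. So $\omega_i\ne\omega_j$ forces $r_{ij}$ to be constant.

Suppose that the $\omega_i$ are not all equal. For a pair with $\omega_i=\omega_j$, choose $l$ with $\omega_l\ne\omega_i$. Then $r_{ij}=r_{il}+r_{lj}$ is constant as well. Since $\sum_im_ic_i=0$, all $c_i$ are constant and all $F_i$ vanish. This contradicts \eqref{eq:virial}. Hence $\omega_i=\omega$ for all $i$, and $\sum_im_ic_i=0$ gives $c_i(t)=e^{t[\omega]}c_i(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}(i)]
By \eqref{eq:balance} and Lemma~\ref{lem:bounds}, the energy decreases to a finite limit $E_\infty$. Let $t_n\to\infty$ and $z_n(t):=z(t_n+t)$. On bounded time intervals we have $\dot C_n\to0$ in $L^q$ and $S_n\to0$ in $L^{q'}$.

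By confinement, $z_n$ is bounded in $L^\infty(X\times L^2)$. By \eqref{eq:korn}, $v_n$ is bounded in $L^q_{\rm loc}(W^{1,q})$, and by \eqref{eq:weak}, $\partial_tv_n$ is bounded in $L^{q'}_{\rm loc}(X^*)$. As $q>6/5$, the embedding $W^{1,q}\subset L^2$ is compact. The theorems of Arzel\`a--Ascoli and Aubin--Lions give a subsequence with
\begin{equation}\label{eq:shift}
y_n\to y_*\ \text{in }C_{\rm loc}(C^1),\qquad v_n\to v_*\ \text{in }L^2_{\rm loc}(L^2),\qquad z_n(t)\rightharpoonup z_*(t)\ \text{for all }t\geq0.
\end{equation}
By Lemma~\ref{lem:energy}, $z_*$ is a solution with $\dot C_*=0$ and constant energy. It is separated at all times, so by Lemma~\ref{lem:rigidmotion} the state $z_*(0)$ is a relative equilibrium.

We test the equation for $z_n$ with $\chi(t)(y_n-y_*)$, where $0\le\chi\in C_c^\infty(0,\infty)$. By \eqref{eq:shift}, all terms except the one with $\nabla^3y_n$ tend to zero. Therefore $y_n\to y_*$ in $L^2_{\rm loc}((0,\infty);X)$. It follows that the constant energy of $z_*$ equals $E_\infty$. Now \eqref{eq:strong} shows that $z(t_n)\to z_*(0)$ in $\ZZ$.
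\end{proof}

\subsection{Rigidity of the whole system}
In the rest of this section, we work under the assumptions of Theorem~\ref{thm:lock}(ii) and write $L=\ell e$ with $\ell>0$. We first prove an infinitesimal version of Lemma~\ref{lem:rigidmotion}. Against test functions $\xi\in C_c^\infty(\Omega)$, the leading part of $D^2\Phi(y)[\eta,\xi]$ is understood as $-\kappa\int\eta\cdot\Delta^3\xi$.

\begin{lemma}\label{lem:lin}
Let $y_*(t)=e^{t[\omega]}y_*(0)$ be a separated solution with angular momentum $\ell e$. Let $\eta\in L^2(0,1;H^1)$ satisfy $\sym((\nabla y_*)^T\nabla\eta)=0$ and $\int\eta\di m=0$. Suppose that, in the sense of distributions in $(0,1)\times\Omega$ and in $(0,1)$, respectively,
\begin{equation}\label{eq:lin}
\varrho\,\partial_t^2\eta+D^2\Phi(y_*)\eta=0,\qquad\frac{\rm d}{{\rm d}t}\int_\Omega y_*\times\eta\di m=2\int_\Omega v_*\times\eta\di m .
\end{equation}
Then $\eta=\beta\,e\times y_*$ for a constant $\beta$.
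\end{lemma}

\begin{proof}
The assumptions are linear and autonomous in terms of $e^{-t[\omega]}\eta$. By mollifying this function in time, we may assume that $\eta$ is smooth in $t$. By Lemma~\ref{lem:rig}, $\eta=b_i(t)+\alpha_i(t)\times(y_*-c_i)$ on $\Omega_i$. Thus $\eta=\partial_sy^s|_{s=0}$, where $y^s$ moves the $i$-th body rigidly with center $c_i+sb_i$ and rotation $R_i^s=e^{s[\alpha_i]}e^{t[\omega]}$.

The identity \eqref{eq:pullback} holds for each $y^s$. We differentiate it at $s=0$ for $\xi\in C_c^\infty(\Omega_i)$. Since $y_*$ is a solution and by the first equation in \eqref{eq:lin}, we obtain $\partial_sh_i^s=0$ on $\zeta_i(\Omega_i)$. As before, Lemma~\ref{lem:harm} gives, at $s=0$,
\[
\partial_s\big((R_i^s)^T\ddot R^s_i\big)=0,\qquad\partial_s\big((R_i^s)^Tr^s_{ij}\big)=0 .
\]

The variation of the angular velocity $\omega_i$ is $\nu_i=e^{-t[\omega]}\dot\alpha_i$. The symmetric part of the first identity reads
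\[
\nu_i\otimes\omega+\omega\otimes\nu_i=2(\omega\cdot\nu_i)\,\mathrm{Id}.
\]
Taking the trace gives $\omega\cdot\nu_i=0$, and then $\nu_i=0$ because $\omega\ne0$. So each $\alpha_i$ is constant.

The second identity gives $b_j-b_i=\alpha_i\times r_{ij}(t)=\alpha_j\times r_{ij}(t)$. If $r_{ij}$ is not parallel to $\omega$, its direction varies with $t$, and hence $\alpha_i=\alpha_j$. For $N\geq2$, the centers do not all have the same projection onto $\omega^\perp$, by \eqref{eq:virial}. So any two bodies are linked by such pairs, and all $\alpha_i$ equal some $\alpha$. With $\int\eta\di m=0$ we get $\eta=\alpha\times y_*$. By the Jacobi identity, the second equation in \eqref{eq:lin} becomes $\alpha\times L=0$.
\end{proof}

For the given confined solution, we define the velocity relative to the best rotation about $e$, and the energy lost in unit time, by
\[
u:=v-\omega(t)\times y,\qquad\omega(t):=\frac{\ell}{J(y(t))}\,e,\qquad\mathcal D(t):=E(z(t))-E(z(t+1)).
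\]
Since $(v,e\times y)=\ell$, the function $u$ is orthogonal to $e\times y$. Therefore
\begin{equation}\label{eq:split}
E(z)=\tfrac12\|u\|^2+\Phi_\ell(y).
\end{equation}

\begin{lemma}[Dissipation controls the relative motion]\label{lem:obs}
For all large $t$,
\[
\int_t^{t+1}\|u\|_{H^1}^2\di s\le C\,\mathcal D(t).
\]
\end{lemma}

\begin{proof}
We have $2\sym((\nabla y)^T\nabla u)=\dot C$. By \eqref{eq:korn} and \eqref{eq:balance}, it suffices to prove the estimate with $\|u\|$ in place of $\|u\|_{H^1}$. Suppose that it fails along $t_n\to\infty$. Let $z_n$ and $z_*$ be as in \eqref{eq:shift}.

Choose $\beta_n\in\R$ such that $u_n:=v_n-\beta_ne\times y_n$ has the least possible norm $\eps_n$ in $L^2(0,1;L^2)$. The sequence $(\beta_n)$ is bounded. Since $\|u_n(t)\|\ge\|u(t_n+t)\|$, we have $\eps_n>0$ and $\mathcal D(t_n)/\eps_n^2\to0$. Hence $\dot C_n/\eps_n$ and $S_n/\eps_n$ tend to zero in $L^2((0,1)\times\Omega)$. By \eqref{eq:korn}, the functions $\eta_n:=u_n/\eps_n$ are bounded in $L^2(0,1;H^1)$.

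For $\xi\in C_c^\infty((0,1)\times\Omega)$, we test the equation for $z_n$ with $-\partial_t\xi+\beta_ne\times\xi$. Rotational invariance gives $D\Phi(y)[e\times\xi]=-D^2\Phi(y)[e\times y,\xi]$. With Lemma~\ref{lem:reg}(ii) and the chain rule, we find
\begin{equation}\label{eq:etan}
\int_0^1(\eta_n,\partial_t^2\xi)+D^2\Phi(y_n)[\eta_n,\xi]\di t=\frac1{\eps_n}\int_0^1\!\!\int_\Omega S_n:\nabla(\partial_t\xi-\beta_ne\times\xi)\di x\di t .
\end{equation}
Thus $\varrho\,\partial_t^2\eta_n=g_n+\partial_tk_n$, where $g_n$ and $k_n$ are bounded in $L^2(0,1;H^{-6})$. As $\eta_n$ itself is bounded, $\varrho\,\partial_t\eta_n$ is bounded in the same space. By the Aubin--Lions lemma, a subsequence converges to some $\eta$, strongly in $L^2(0,1;L^2)$ and weakly in $L^2(0,1;H^1)$. In particular, $\eta\ne0$.

Next, $\int y_n\times u_n\di m=L-\beta_n\II(y_n)e$. By the Jacobi identity and $e\times L=0$,
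\[
\frac{\rm d}{{\rm d}t}\int_\Omega y_n\times u_n\di m=-2\beta_n\int_\Omega v_n\times(e\times y_n)\di m=2\int_\Omega v_n\times u_n\di m .
\]
We divide by $\eps_n$ and pass to the limit, here and in \eqref{eq:etan}. Then $\eta$ satisfies all assumptions of Lemma~\ref{lem:lin}, so $\eta=\beta e\times y_*$. But the choice of $\beta_n$ implies $\int_0^1(\eta,e\times y_*)\di t=0$. Hence $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}(ii)]
With Lemma~\ref{lem:obs} at hand, we can adapt the method of {\sc Haraux and Jendoubi} \cite{HarauxJendoubi} for damped wave equations.

\emph{Step 1 (Estimate of the gradient).} Let $Q(t)=\exp\int_0^t[\omega(s)]\di s$ and $\tilde y=Q^Ty$. Then $\partial_t\tilde y=\tilde u:=Q^Tu$, and \eqref{eq:weak} becomes
\begin{equation}\label{eq:rot}
\frac{\rm d}{{\rm d}t}(\tilde u,\xi)+(2\omega\times\tilde u+\dot\omega\times\tilde y,\xi)+D\Phi_\ell(\tilde y)[\xi]+\int_\Omega Q^TS:\nabla\xi\di x=0 .
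\end{equation}
Here $|\dot\omega|\le C\|u\|$, because $\dot J=2(e\times\tilde y,e\times\tilde u)$.

Equip $X$ with the scalar product $\kappa\int\nabla^3\xi\cdot\nabla^3\xi'\di x+(\xi,\xi')$, and let $p(t)\in X$ represent $D\Phi_\ell(\tilde y(t))$. Then $p-\tilde y$ represents only terms of lower order. So Lemma~\ref{lem:reg}(ii) gives $\|\partial_tp\|\le C\|u\|_{H^1}$ for large times. We test \eqref{eq:rot} with $\chi^2p$, where $\chi$ is a translate of a fixed cutoff function and is supported in $(t,t+1)$. Young's inequality and Lemma~\ref{lem:obs} yield
\[
\int_t^{t+1}\chi^2\|p\|_X^2\di s\le C\int_t^{t+1}\|u\|_{H^1}^2+\|S\|_{L^2}^2\di s\le C\mathcal D(t).
\]
Hence there is $s\in(t,t+1)$ with
\begin{equation}\label{eq:goodtime}
\|u(s)\|^2+\|D\Phi_\ell(y(s))\|_{X^*}^2\le C\mathcal D(t).
\end{equation}

\emph{Step 2 (Convergence).} By part (i) and \eqref{eq:crit}, the limit points of $y(t)$ form a compact set of separated critical points of $\Phi_\ell$ with value $E_\infty$. By Lemma~\ref{lem:reg}(iii), Theorem~\ref{thm:LS} holds near this set with uniform constants $\theta$ and $C$.

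Let $f(t):=E(z(t))-E_\infty$. For large $t$, \eqref{eq:split} and \eqref{eq:goodtime} give $f(t)\le\mathcal D(t)+f(s)\le C\mathcal D(t)^{1/(2-2\theta)}$, that is,
\[
f(t)^{2-2\theta}\le C\big(f(t)-f(t+1)\big).
\]
This implies $f(t)\le Ct^{-1/(1-2\theta)}$. By concavity, it also gives $\mathcal D(t)^{1/2}\le C(f(t)^\theta-f(t+1)^\theta)$. We sum over $t,t+1,\dots$ and use Lemma~\ref{lem:obs} to obtain
\[
\int_t^\infty\|\partial_t\tilde y\|\di s\le Cf(t)^\theta .
\]
So $\tilde y(t)$ converges in $L^2$ to some $y_\infty$, at an algebraic rate. By part (i), $Q(t)^Tz(t)$ is precompact in $\ZZ$, and its limit points are relative equilibria with angular momentum $L$. By \eqref{eq:crit}, each of them is determined by its deformation, which is $y_\infty$. This proves the claim.
\end{proof}

\section{Two bodies versus three}\label{sec:stab}

By Lemma~\ref{lem:bounds}, all states with $E\le E_*$ satisfy
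\begin{equation}\label{eq:low}
r_i\le r_*,\qquad\|v\|\le C,\qquad|L|\le\|y\|\|v\|\le C(1+\size(y))
\end{equation}
with uniform constants $r_*$ and $C$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) If $\ell_0$ is large, \eqref{eq:low} shows that $E<E_*$ and $|L|>\ell_0$ imply $\gap(y)\ge1$. Then $E\ge E_*+U_{12}\ge E_*-m_1m_2/\gap(y)$, and so
\begin{equation}\label{eq:hill}
1\le\gap(y)\le\frac{m_1m_2}{E_*-E}.
\end{equation}
Since $E$ decreases and $L$ is conserved, every solution with such data is confined.

Now take minimizers of $\phi_1$ and $\phi_2$ with centers at distance $a$, and give them the translational velocities of a circular Kepler orbit. Then
\[
E=E_*-\frac{m_1m_2}{2a}+O(a^{-2}),\qquad|L|=m_1m_2\sqrt{\frac a{m_1+m_2}}.
\]
After enlarging $\ell_0$, we therefore have $E_\ell:=\inf_{|L|=\ell}E<E_*$ for every $\ell>\ell_0$.

(ii) We use the compactness argument of \cite{CazenaveLions}. Consider any states $z_n$ with $|L(z_n)|\to\ell$ and $\limsup_nE(z_n)\le E_\ell$. By \eqref{eq:hill} they are bounded in $X\times L^2$. As $L$ is weakly continuous, every weak limit is a minimizer, and by \eqref{eq:strong} the convergence is strong. Thus the set of minimizers is nonempty and compact. Applying the same observation to solutions whose data approach this set, evaluated at arbitrary times, proves stability. A solution starting at a minimizer has constant energy. By \eqref{eq:balance} and Lemma~\ref{lem:rigidmotion}, it is a uniform rotation.
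\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(i)]
By Theorem~\ref{thm:lock}(i), it suffices to exclude a sequence of separated relative equilibria with $E\le E_*-\delta$ and $|L|\to\infty$. For such a sequence, $|\omega||L|=\|v\|^2$ and \eqref{eq:low} give $\omega\to0$. Also $|\omega\times c_i|\le C\|v\|$. Hence
\[
F_i=m_i\,\omega\times(\omega\times c_i)\to0\qquad\text{for all }i.
\]
Since $\sum_{i<j}U_{ij}\le-\delta$, along a subsequence two bodies stay at bounded distance. Let body $1$ be one of them. Passing to a further subsequence, there is an index set $\mathcal I$ with at least two elements such that $r_{1i}$ is bounded for $i\in\mathcal I$ and $|r_{1i}|\to\infty$ for $i\notin\mathcal I$. The forces between $\mathcal I$ and its complement tend to zero. Therefore
\[
\sum_{i<j,\ i,j\in\mathcal I}r_{ij}\cdot F_{ij}=-\sum_{i\in\mathcal I}r_{1i}\cdot F_i+o(1)\to0 .
\]
This contradicts the first inequality in \eqref{eq:virial}.

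To find data in the set, put bodies $1$ and $2$ on a Kepler orbit as in the previous proof. For small $\delta$, their energy is below $\min\phi_1+\min\phi_2-2\delta$. Place minimizers of $\phi_3,\dots,\phi_N$ on a ray at distances $a,2a,\dots$, give the last one the transversal speed $a^{-1/2}$, and pass to the frame of the center of mass. As $a\to\infty$, we have $|L|\to\infty$ and eventually $E<E_*-\delta$.
\end{proof}

For part (ii) we need a converse of the energy criterion of stability. For analytic gradient flows in finite dimensions, such a statement is due to \cite{AbsilKurdyka}.

\begin{lemma}\label{lem:criterion}
Let $N\geq1$ and let $W$ be real analytic. Every stable compact set $\KK$ of separated states contains a relative equilibrium $z_*$ that is a local minimizer of $E$ on $\{|L|=|L(z_*)|\}$.
\end{lemma}

\begin{proof}
By stability, solutions starting in $\KK$ stay in $\KK$, and solutions starting close to $\KK$ are confined. By Theorem~\ref{thm:lock}(i), $\KK$ contains a relative equilibrium. Let $\ell$ be the modulus of its angular momentum. The relative equilibria in $\KK$ with $|L|=\ell$ form a compact set. Let $z_*$ have the least energy among them.

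Suppose that there are states $z_n\to z_*$ with $|L(z_n)|=\ell$ and $E(z_n)<E(z_*)$. Let $z_n'$ be a limit point of a solution starting at $z_n$. It is a relative equilibrium with $|L|=\ell$ and $E(z_n')<E(z_*)$. By stability, a subsequence converges to a relative equilibrium $z'\in\KK$, and the choice of $z_*$ forces $E(z')=E(z_*)$.

After rotations that tend to the identity, we may assume $L(z'_n)=L(z')$. By \eqref{eq:crit}, the deformations $y_n'\to y'$ are then critical points of the same functional $\Phi_\ell$, and $\Phi_\ell(y_n')<\Phi_\ell(y')$. This contradicts Theorem~\ref{thm:LS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(ii)]
By Lemma~\ref{lem:criterion}, it suffices to show that a separated relative equilibrium $(y,\omega\times y)$ with $L=\ell e$ is not a local minimizer of $E$ on $\{|L|=\ell\}$. Recall that $\omega\ne0$.

For a deformation $y'$ with center of mass zero and a unit vector $e'$, consider the state
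\begin{equation}\label{eq:competitor}
z'=\Big(y',\ \frac{\ell\,e'\times y'}{|\II(y')e'|}\Big),\qquad\text{for which}\qquad|L(z')|=\ell,\qquad E(z')\le\Phi(y')+\frac{\ell^2}{2\,e'\cdot\II(y')e'} .
\end{equation}
It tends to $(y,\omega\times y)$ as $(y',e')\to(y,e)$. So it is enough to find $\xi$ with $\int\xi\di m=0$ and $D^2\Phi_\ell(y)[\xi,\xi]<0$. For this we follow the argument of {\sc Moeckel} \cite{Moeckel}.

Let $P$ be the projection onto $e^\perp$, and let $a\in\R^N$ satisfy $\sum_im_ia_i=0$ and $\sum_im_ia_i^2=1$. For an orthonormal basis $(e_k)$ of $\R^3$, set $\xi_k=a_ie_k$ on $\Omega_i$. These translations leave each $\phi_i$ unchanged. Since the Newtonian kernel is harmonic, $\sum_kD^2U_{ij}(y)[\xi_k,\xi_k]=0$. Differentiating $\ell^2/(2J)$ twice, we obtain
\begin{equation}\label{eq:trace}
\sum_{k=1}^3D^2\Phi_\ell(y)[\xi_k,\xi_k]=-2|\omega|^2+\frac{4|\omega|^2}{J(y)}\Big|\sum_im_ia_iPc_i\Big|^2 .
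\end{equation}
As $N\ge3$, there are two admissible vectors $a,a'$ with $\sum_im_ia_ia_i'=0$. By Bessel's inequality,
\[
\Big|\sum_im_ia_iPc_i\Big|^2+\Big|\sum_im_ia'_iPc_i\Big|^2\le\sum_im_i|Pc_i|^2<J(y).
\]
The last inequality is strict because the bodies have positive volume. So \eqref{eq:trace} is negative for $a$ or for $a'$, and one of the $\xi_k$ has the required property.
\end{proof}

\begin{rem}[A single body]
For $N=1$, Theorem~\ref{thm:lock} shows that every free motion approaches steady rotation. Suppose that the axis $e$ of a steady rotation with $L\neq0$ does not carry the largest eigenvalue of $\II(y)$. Tilting $e'$ towards an axis of larger inertia in \eqref{eq:competitor} lowers the energy. For analytic $W$, Lemma~\ref{lem:criterion} then shows that the set of rotated copies of this state is not stable. This is the major-axis rule for spinning bodies.
\end{rem}

\end{document}
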